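\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Exact identification of network topologies from $n^2\log n$ quantum walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum network can be operated reliably only if its links are known. Heuristic searches can infer them from the position statistics of a continuous-time quantum walk, but have no guarantee of success and have been tested only on small networks. Here we give a polynomial-time algorithm that, with high probability, exactly recovers any network of $n$ sites from the detected positions of $O(n^2\log n)$ independent walkers. We prove that this number is optimal up to a constant when probes and times are chosen in advance. The total evolution time, $O(n^{3/2}\log n)$, is within a logarithmic factor of the minimum for any quantum protocol.
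\end{abstract}

\maketitle

The pattern of links in a quantum network decides how energy and information move through it. Continuous-time quantum walks (CTQWs) describe this motion in settings that range from molecular transport to quantum algorithms \cite{farhi98,mulken11}. They also suggest a way to inspect a network: one launches a walker, lets it evolve and records where it is found. Each run returns a single site, so the cost of the inspection is set by the number of walkers and by the time they spend in the network.

If the links are known, what remains is to estimate their strengths \cite{burgarth09,gianani23}. If they are not, the adjacency matrix must be found among exponentially many candidates. Benedetti and Gianani \cite{benedetti24} searched for it with a genetic algorithm, using the position distributions of one probe at two or three times, and tested the method on up to 10 sites. Campbell \emph{et al.} \cite{campbell25} extended the search to indirect measurements and reached 14 sites. Other approaches infer global features of the graph from local data \cite{romeo25}, or reconstruct it from the trajectory of the density operator \cite{gherardini22}.

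Guarantees for noisy data are available for general unitaries and Hamiltonians \cite{suess20,haah23,he26,zhou26}. The standard way to extract the couplings is to use times of the order of the inverse norm of the Hamiltonian, here $t\sim1/n$ for $n$ sites. A link then gives a transition amplitude of order $1/n$, and localized probes reveal all links with $O(n^3\log n)$ walkers. The best bound we know along this route follows from He \emph{et al.} \cite{he26}, who estimate expectation values after an $n$-dimensional unitary to accuracy $\delta$ with $O(n^{3/2}/\delta)$ parallel queries. Taking $\delta\sim1/n$ and repeating to cover all links gives $O(n^{5/2}\log n)$ walkers, which are prepared and measured jointly. Here we show that $O(n^2\log n)$ independent walkers, measured only in position, suffice for every topology, and we prove a matching lower bound. Table~\ref{tab:compare} compares these costs.

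\begin{table}[ht]
\begin{tabular}{l|c|c|l}
Method & Walkers & Total time & Measurement\\ \hline
Genetic search \cite{benedetti24} & no guarantee & no guarantee & position\\
Localized probes at $t\sim1/n$ & $O(n^3\log n)$ & $O(n^2\log n)$ & position\\
Ref.~\cite{he26} at $t\sim1/n$ & $O(n^{5/2}\log n)$ & $O(n^{3/2}\log n)$ & collective\\
Theorem 1 & $O(n^2\log n)$ & $O(n^{3/2}\log n)$ & position\\ \hline
\end{tabular}
\caption{{\bf Cost of identifying an arbitrary network.} The third row is our application of Ref.~\cite{he26} to this task.}
\label{tab:compare}
\end{table}

We adopt the Hamiltonian of Ref.~\cite{benedetti24}, which is the adjacency matrix
\begin{equation}
A=\sum_{x,y}A_{xy}\ketbra{x}{y},\qquad A_{xy}=A_{yx}\in\{0,1\},\quad A_{xx}=0,
\end{equation}
of an undirected graph on $n\ge2$ sites. Nothing else is assumed about its $n_c=n(n-1)/2$ couplings. A walker prepared in the probe state $\ket{\psi}$ is detected at site $x$ after a time $t$ with probability
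\begin{equation}
p_x=|\bra{x}U(t)\ket{\psi}|^2,\qquad U(t)=e^{-iAt}.
\end{equation}
We observe one sample of this distribution per walker, so shot noise is included throughout. A protocol is \emph{non-adaptive} if all probes and times are chosen, possibly at random, before any outcome is seen. It \emph{identifies the topology} if it returns $A$ with probability at least $2/3$ for every $A$.

Our algorithm has three ingredients. The first turns a detection into an estimate of the propagator. Each walker is prepared in $\ket{\psi}=n^{-1/2}\sum_y\omega_y\ket{y}$, with new phases $\omega_y$ drawn independently and uniformly from $\{\pm1,\pm i\}$. If it is detected at $x$, we record the matrix
\begin{equation}
Y=n\sum_{y\ne x}\omega_x\omega_y^*\ketbra{x}{y}.
\label{eq:Y}
\end{equation}
Random settings are used in a similar way in phase retrieval and classical shadows \cite{suess20,huang20}. For a trial adjacency matrix $B$, let $D_B(t)$ be the diagonal part of $e^{-iBt}$, which collects the return amplitudes, and let $K_B(t)=[D_B(t)^*]^{-1}$. The matrix
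\begin{equation}
D_B(t)+K_B(t)Y
\label{eq:single}
\end{equation}
has mean $U(t)$ when $B=A$. It depends only weakly on $B$, because the return amplitudes of every graph stay close to 1 up to times of order $n^{-1/2}$.

The second ingredient extracts $A$ at such times, at which a first-order expansion of $U(t)$ can fail. Integrating the equation of motion, as is done for the density operator in Ref.~\cite{gherardini22}, gives
\begin{equation}
A=\frac{i}{\tau}[U(\tau)-I]+[I-R(\tau)]A,\qquad R(\tau)=\frac1\tau\int_0^\tau U(t)\,dt .
\label{eq:identity}
\end{equation}
We use this identity at $L=O(\log n)$ geometrically decreasing times $\tau_j$, starting from $\tau_0\sim n^{-1/2}$. Level $j$ has two batches of $N_j$ walkers. In the \emph{end-point} batch all walkers evolve for $\tau_j$. In the \emph{sweep} batch the $k$th walker evolves for $k\tau_j/N_j$. Averaging Eq.~\eqref{eq:single} over the two batches gives $\hat U_j(B)$ and $\hat R_j(B)$, respectively. We then compute
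\begin{equation}
X_L(B)=0,\qquad X_j(B)=\frac{i}{\tau_j}[\hat U_j(B)-I]+[I-\hat R_j(B)]\,X_{j+1}(B)^T .
\label{eq:rec}
\end{equation}
The short-time levels are very noisy. However, the transposition sends their noise through the filters $I-\hat R_j$ from both sides. These filters retain only high energies, and a site has weight at most $n/\lambda^2$ on energies of modulus above $\lambda$. Geometric sequences of times are familiar from unitary tomography \cite{haah23}, and the use of fresh data at each step follows the golfing scheme of Gross \cite{gross11}.

The third ingredient removes the dependence on the trial graph. We start from the empty graph, round $X_0(B)$ to a new adjacency matrix and repeat with the same data. With high probability, every round reduces the number of wrong couplings by at least a factor of four, whatever the current graph. Hence the local minima reported in Refs.~\cite{benedetti24,campbell25} do not arise. The parameters, the pseudocode and all proofs are given in the Appendix.

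{\it Theorem 1.} For every network of $n$ sites, Algorithm~\ref{alg} returns $A$ with probability at least $1-n^{-2}$. It is non-adaptive and uses $O(n^2\log n)$ walkers, a total evolution time $O(n^{3/2}\log n)$ and $O(n^3\log^2n)$ arithmetic operations.

We next ask how far these costs can be lowered. The positions of $N$ walkers take $n^N$ values, so even an adaptive protocol needs $N\ge(n_c-1)/\log_2n$ position measurements. Without adaptivity, this counting bound is too low by a factor $\log^2n$.

{\it Theorem 2.} (a) A non-adaptive protocol that identifies the topology from position measurements needs $\Omega(n^2\log n)$ walkers, whatever its probes and times. (b) Any protocol that identifies the topology needs a total evolution time $\Omega(n^{3/2})$, even with ancillas, adaptive control and collective measurements.

The non-adaptive cost is therefore $\Theta(n^2\log n)$ walkers. Part (a) holds already for complete bipartite networks, although these are specified by fewer than $n$ bits.

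Unlike the scheme of Ref.~\cite{benedetti24}, ours varies the probe and uses many settings, where a setting is a probe together with a time. Both changes are necessary for a polynomial cost.

{\it Theorem 3.} (a) If a non-adaptive protocol identifies the topology from $n_s$ settings, each measured in position at most $N_r$ times, then $N_r+1\ge2^{n/(2n_s)-1}$. (b) A protocol that identifies the topology from position measurements with one fixed probe needs $\Omega(2^{n/4}/n)$ walkers, however many evolution times it uses.

In particular, with two measured distributions no search algorithm can avoid an exponential number of walkers.

In conclusion, the topology of any network can be recovered exactly, and in polynomial time, from the positions of independent walkers. The number of walkers is optimal among non-adaptive position measurements, and entanglement or control could save at most a logarithmic factor in evolution time. These results concern the scaling with $n$. Our constants are large and not optimized, we report no simulations, and we claim no advantage at the small sizes of Ref.~\cite{benedetti24}. We have also assumed that phases and times are set exactly. Whether adaptive probes can approach the counting bound $n^2/\log n$ remains open.

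\section{Appendix}

\subsection{Reconstruction algorithm}

Algorithm~\ref{alg} gives the full procedure, with the parameters of Table~\ref{tab:par}. Here $c=1/256$, and $M$ is a sufficiently large absolute constant.

\begin{algorithm}[H]
\caption{Network reconstruction}\label{alg}
\begin{algorithmic}[1]
\For{$j=0\to L-1$}
\State Run both batches of level $j$ and record $(t,Y)$ for each walker
\EndFor
\State $B\leftarrow0$ \Comment{Empty graph}
\For{$r=1\to\lceil\log_2n\rceil$}
\State Compute $X=X_0(B)$ from Eq.~\eqref{eq:rec}
\State For all $x<y$, set $B_{xy}=B_{yx}$ to 1 if $\mathrm{Re}\,X_{xy}>1/2$ and to 0 otherwise
\EndFor
\State \Return $B$
\end{algorithmic}
\end{algorithm}

\begin{table}[ht]
\begin{tabular}{ll|c}
\multicolumn{2}{c|}{Parameter} & Value\\ \hline
$L$ & Number of levels & $\lceil\log_4(16\sqrt n)\rceil$\\
$\tau_j$ & Longest time at level $j$ & $c\,16^{-j}/\sqrt n$\\
$N_j$ & Walkers per batch & $\lceil Mn^2(1+4^{-j}\ln n)\rceil$\\ \hline
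\end{tabular}
\caption{Parameters of the reconstruction}
\label{tab:par}
\end{table}

The number of walkers is $2\sum_jN_j=O(n^2\log n)$, and the total time is at most $2\sum_jN_j\tau_j=O(n^{3/2}\log n)$. A round needs one diagonalization of $B$ and $L$ matrix products, each counted as $O(n^3)$ operations. Each walker adds $O(n)$ operations, because $Y$ has one nonzero row and the batch average of $D_B$ follows from the batch averages of the $n$ eigenvalues of $e^{-iBt}$. This gives the costs in Theorem 1. The next three subsections prove correctness.

We write $e_x=\ket{x}$, $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Every adjacency matrix satisfies $\|Be_x\|\le\sqrt n$, $\|B\|\le n$ and $\|(e^{-iBt}-I)v\|\le t\|Bv\|$. The letters $C,c_1,c_2$ denote positive absolute constants, and $C$ may change between occurrences.

\subsection{Return amplitudes and shot noise}

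{\it Lemma 1.} Let $B$ be an adjacency matrix, $\Delta=B-A$ and $0\le t\le1/(4\sqrt n)$. Then
\begin{gather}
\|D_B-I\|\le nt^2/2,\qquad\|K_B\|\le2,\qquad\|\dot K_B\|\le4nt,\\
\|\dot D_B-\dot D_A\|_F\le2\sqrt n\,t\|\Delta\|_F,\qquad
\|\dot K_B-\dot K_A\|_F\le9\sqrt n\,t\|\Delta\|_F .
\end{gather}

{\it Proof.} Put $U_B=e^{-iBt}$ and $u_B=\bra{x}U_B\ket{x}$. Since $B_{xx}=0$, we have $|\dot u_B|=|\bra{x}B(U_B-I)\ket{x}|\le nt$. Thus $|u_B-1|\le nt^2/2$ and $|u_B|\ge1/2$, which gives the first line. Since $\Delta_{xx}=0$,
\[
|\dot u_B-\dot u_A|=|\bra{x}\Delta(U_B-I)+A(U_B-U_A)\ket{x}|
\le\sqrt n\,t\|\Delta e_x\|+\sqrt n\,\|(U_B-U_A)e_x\| .
\]
Duhamel's formula gives $\|U_B-U_A\|_F\le t\|\Delta\|_F$, so taking the Euclidean norm over $x$ proves the bound on $\dot D_B-\dot D_A$. Integrating it gives $\|D_B-D_A\|_F\le\sqrt n\,t^2\|\Delta\|_F$. The last bound follows from
$|\dot u_B/u_B^2-\dot u_A/u_A^2|\le4|\dot u_B-\dot u_A|+16nt|u_B-u_A|$ and $16nt^2\le1$. $\square$

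{\it Mean of the estimator.} For $x\ne y$,
\[
\E Y_{xy}=\sum_{z,z'}U_{xz}U_{xz'}^*\,\E[\omega_z\omega_{z'}^*\omega_x\omega_y^*]=U_{xy}U_{xx}^*,
\]
because only the term $z=y$, $z'=x$ survives. Hence
\begin{equation}
\E Y=D_A^*(U-D_A),
\label{eq:mean}
\end{equation}
and Eq.~\eqref{eq:single} has mean $U(t)$ at $B=A$.

{\it Lemma 2.} Let $Y_1,\dots,Y_N$ come from independent walkers with fixed evolution times. Let $Q_k$ be fixed diagonal matrices with $\|Q_k\|\le2$, and let $W=N^{-1}\sum_kQ_k(Y_k-\E Y_k)$. For fixed unit vectors $a,b\in\mathbb C^n$ and $0<\eta\le1$,
\begin{equation}
\Pr(|a^TWb|>\eta)\le4e^{-c_1N\eta^2/n},\qquad
\Pr(\|W\|>\eta)\le4\cdot9^{4n}e^{-c_1N\eta^2/(4n)} .
\end{equation}

{\it Proof.} Given $\omega$, site $x$ is detected with probability $f_x/n$, where $f_x=|\sum_zU_{xz}\omega_z|^2$ and $\E_\omega f_x^2=2-\sum_z|U_{xz}|^4\le2$. In that case $|a^TQYb|\le2n|a_x||g_x|$, with $g_x=\sum_{y\ne x}\omega_y^*b_y$. Khintchine's inequality gives $\E_\omega|g_x|^{2p}\le(Cp)^p$. By the Cauchy--Schwarz inequality, for every integer $p\ge2$,
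\[
\E|a^TQYb|^p\le\frac{(2n)^p}{n}\sum_x|a_x|^p\sqrt2\,(Cp)^{p/2}\le p!\,C^pn^{p-1}.
\]
Centering changes only $C$. Bernstein's inequality \cite{blm} states that the mean of $N$ independent centered real variables with $\E|\xi|^p\le p!\,v\beta^{p-2}/2$ for all $p\ge2$ exceeds $\eta$ in modulus with probability at most $2\exp[-N\eta^2/(2v+2\beta\eta)]$. Applying it to the real and imaginary parts, with $v,\beta=O(n)$, gives the first bound. The unit sphere of $\mathbb C^n$ has a $1/4$-net of at most $9^{2n}$ points, and $\|W\|$ is at most twice the maximum of $|a^TWb|$ on this net \cite{vershynin}. This gives the second bound. $\square$

{\it Fluctuations of a level.} For a batch of level $j$ with times $t_k$, define the partial sums
\[
S(t)=\frac1{N_j}\sum_{k:\,t_k>t}Y_k,\qquad0\le t<\tau_j .
\]
They take at most $N_j$ values. The \emph{fluctuations} of level $j$ are the matrices $S(t)-\E S(t)$ of both batches, together with
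\[
W_j^U=\hat U_j(A)-U(\tau_j),\qquad W_j^R=\hat R_j(A)-R(\tau_j).
\]
Set $\epsilon=c/512$ and $\eta_j=\epsilon\,2^j/\sqrt n$. For $j<L$ we have $\eta_j\le4\epsilon$ and $N_j\eta_j^2/n\ge M\epsilon^2\ln n$. The mean of $W_j^R$ is the error of a Riemann sum, of norm at most $n\tau_j/N_j\le\epsilon/(2\sqrt n)$. Lemma 2, applied with $\eta=\epsilon/2$ and $\eta=\eta_j/2$, then shows that each fluctuation $W$ of level $j$ satisfies
\begin{align}
\|W\|&\le\epsilon&&\text{except with probability }4\cdot9^{4n}e^{-c_2Mn},\label{eq:op}\\
|a^TWb|&\le\eta_j\|a\|\|b\|&&\text{except with probability }4n^{-c_2M}.\label{eq:bil}
\end{align}
The levels are independent, so in Eq.~\eqref{eq:bil} the vectors $a,b$ may depend on the levels $0,\dots,j-1$.

We will use Eq.~\eqref{eq:op} for all $O(Mn^3)$ fluctuations, and Eq.~\eqref{eq:bil} for $O(Mn^6)$ triples $(W,a,b)$ specified in the next subsection. For $M$ large enough, a union bound shows that all these inequalities hold together with probability at least $1-n^{-2}$. We work on this event, which does not involve $B$.

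\subsection{Propagation of the noise}

Let $E_j=X_j(A)-A$. Subtracting Eq.~\eqref{eq:identity} from Eq.~\eqref{eq:rec} and using $A^T=A$ gives
\begin{equation}
E_j=Z_j+[I-\hat R_j(A)]E_{j+1}^T,\qquad Z_j=\frac{i}{\tau_j}W_j^U-W_j^RA,\qquad E_L=-A .
\label{eq:err}
\end{equation}
Fix $0\le k\le L$ and two vectors $a,b$ that depend only on the levels below $k$. Their \emph{chain} is the sequence
\[
v_k=a,\qquad v_{k+1}=b,\qquad v_{j+2}=[I-\hat R_j(A)]^Tv_j\quad(k\le j<L).
\]
Both $v_j$ and $v_{j+1}$ depend only on the levels below $j$. For each chain and each $j$, we require Eq.~\eqref{eq:bil} for $(W_j^U,v_j,v_{j+1})$, $(W_j^R,v_j,Av_{j+1})$ and $(W_j^R,v_j,Ae_z)$, with $z=1,\dots,n$.

We use the chains of all pairs $(e_y,e_z)$ for every $k$. We also use the chains of all pairs $(e_y,S(t)^Te_z/3)$ with $k=j+1$, where $S$ belongs to the sweep of level $j$. Finally, we require Eq.~\eqref{eq:bil} for all triples $(S(t)-\E S(t),e_z,Ae_y)$. There are $O(Mn^4\log n)$ chains with at most $L(n+2)$ triples each, so the total is $O(Mn^6)$, as announced.

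{\it Lemma 3.} Suppose that one of these chains starts from vectors with $\|a\|,\|b\|\le1$ and $\|Aa\|,\|Ab\|\le2^k\sqrt n$. Then $|a^TE_kb|\le32^k/8$.

{\it Proof.} We first show by induction that
\begin{equation}
\|v_j\|\le8^{k+1-j},\qquad\|Av_j\|\le2^j\sqrt n .
\label{eq:chain}
\end{equation}
This holds for $j=k,k+1$. The matrix $R(\tau_j)$ is symmetric, commutes with $A$ and has norm at most 1. Moreover $\|[I-R(\tau_j)]v\|\le\tau_j\|Av\|/2$. From $v_{j+2}=[I-R(\tau_j)]v_j-(W_j^R)^Tv_j$ we obtain
\[
\|v_{j+2}\|\le\frac c2\,8^{-j}+\epsilon\,8^{k+1-j}\le8^{k-1-j}.
\]
The $z$th entry of $A(W_j^R)^Tv_j$ is $v_j^TW_j^RAe_z$, of modulus at most $\eta_j\sqrt n\,\|v_j\|$. Therefore
\[
\|Av_{j+2}\|\le2\|Av_j\|+n\eta_j\|v_j\|\le(2+8\epsilon)2^j\sqrt n\le2^{j+2}\sqrt n ,
\]
which proves Eq.~\eqref{eq:chain}.

By Eq.~\eqref{eq:err}, $v_j^TE_jv_{j+1}=v_j^TZ_jv_{j+1}+v_{j+1}^TE_{j+1}v_{j+2}$. Hence
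\[
a^TE_kb=\sum_{j=k}^{L-1}v_j^TZ_jv_{j+1}-v_L^TAv_{L+1}.
\]
The terms of the sum obey
\[
|v_j^TZ_jv_{j+1}|\le\eta_j\|v_j\|\Big(\frac{\|v_{j+1}\|}{\tau_j}+\|Av_{j+1}\|\Big)
\le8\epsilon\,8^k2^{-j}\Big(\frac{8^k}{c}+2\Big)\le\frac{64^k2^{-j}}{32},
\]
so they add up to at most $32^k/16$. The remaining term is at most $\|Av_L\|\|v_{L+1}\|\le8^k4^{-L}\sqrt n\le8^k/16$. $\square$

Taking $k=0$ and basis vectors gives
\begin{equation}
|X_0(A)_{xy}-A_{xy}|\le1/8\qquad\text{for all }x,y.
\label{eq:entry}
\end{equation}
We need one further consequence. Equations~\eqref{eq:mean} and \eqref{eq:op} give $\|S(t)\|\le3$ for every batch. Equation~\eqref{eq:mean} also gives $(\E Y)^Te_z=U_{zz}^*(U-U_{zz}I)e_z$, so $\|A(\E Y)^Te_z\|\le2\sqrt n$. For the sweep of level $j$, the vector $w=S(t)^Te_z$ thus satisfies $\|w\|\le3$ and $\|Aw\|\le2\sqrt n+n\eta_j\le3\cdot2^j\sqrt n$. By Lemma 3 with $k=j+1$, each entry of $E_{j+1}w$ has modulus at most $12\cdot32^j$. It follows that $\|X_{j+1}(A)w\|\le15\cdot32^j\sqrt n$. The same bound holds for $w=e_z$. In other words,
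\begin{equation}
\text{all rows of }X_{j+1}(A)^T\text{ and }S(t)X_{j+1}(A)^T\text{ have norm at most }15\cdot32^j\sqrt n .
\label{eq:rows}
\end{equation}

\subsection{Convergence}

{\it Lemma 4.} For every adjacency matrix $B$, $\|X_0(B)-X_0(A)\|_F\le\|B-A\|_F/8$.

{\it Proof.} Since $K_B(0)=I$, the average of Eq.~\eqref{eq:single} over a batch of level $j$ is
\begin{equation}
\frac1{N_j}\sum_kD_B(t_k)+S(0)+\int_0^{\tau_j}\dot K_B(t)S(t)\,dt .
\label{eq:parts}
\end{equation}
Lemma 1 gives $\|I-\hat R_j(B)\|\le n\tau_j^2/2+3+6n\tau_j^2\le4$.

Put $\Delta=B-A$ and $\mu_j=\sqrt n\,\tau_j^2\|\Delta\|_F$. When $A$ is replaced by $B$, the first term of Eq.~\eqref{eq:parts} changes by a diagonal matrix of Frobenius norm at most $\mu_j$. Also $\int_0^{\tau_j}\|\dot K_B-\dot K_A\|_F\,dt\le9\mu_j/2$. For a diagonal matrix $Q$ and any matrix $G$, $\|QG\|_F$ is at most $\|Q\|_F$ times the largest row norm of $G$. Using $\|S(t)\|\le3$ and Eq.~\eqref{eq:rows}, we find
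\begin{align*}
\tau_j^{-1}\|\hat U_j(B)-\hat U_j(A)\|_F&\le15\mu_j/\tau_j=15c\,16^{-j}\|\Delta\|_F,\\
\|[\hat R_j(B)-\hat R_j(A)]X_{j+1}(A)^T\|_F&\le\tfrac{11}2\mu_j\cdot15\cdot32^j\sqrt n\le83c^2\,8^{-j}\|\Delta\|_F .
\end{align*}
The differences $F_j=X_j(B)-X_j(A)$ satisfy $F_L=0$ and
\[
F_j=\frac i{\tau_j}[\hat U_j(B)-\hat U_j(A)]-[\hat R_j(B)-\hat R_j(A)]X_{j+1}(A)^T+[I-\hat R_j(B)]F_{j+1}^T .
\]
As $83c<1$, we get $\|F_j\|_F\le16c\,8^{-j}\|\Delta\|_F+4\|F_{j+1}\|_F$. Hence $\|F_0\|_F\le32c\|\Delta\|_F=\|\Delta\|_F/8$. $\square$

{\it Proof of Theorem 1.} Suppose that $B$ has $q$ wrong couplings, so that $\|B-A\|_F^2=2q$. By Eq.~\eqref{eq:entry}, a coupling is wrong after rounding only if the corresponding entry of $X_0(B)-X_0(A)$ has modulus at least $3/8$. By Lemma 4 there are at most $(8/3)^2\cdot2q/64\le q/4$ such entries. Initially $q<n^2/2$, so $q=0$ after $\lceil\log_2n\rceil$ rounds. $\square$

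\subsection{Complete bipartite networks}

Here we prove Theorem 2(a). As in lower bounds for community detection \cite{abbe16}, we show that exchanging two sites often gives a competing explanation of the data. We draw the network at random and bound the average success probability. We may then take the probes to be pure and all settings to be deterministic.

{\it The networks.} Group the sites into $m=\lfloor n/2\rfloor$ pairs, leaving one site isolated if $n$ is odd. A uniformly random $\sigma\in\{\pm1\}^m$ places the two sites of each pair on opposite sides of a complete bipartite graph. Define $\ket{f_k}=(\ket{2k-1}-\ket{2k})/\sqrt2$ and $\ket{\sigma}=m^{-1/2}\sum_k\sigma_k\ket{f_k}$, and let $\ket{+}$ be the uniform state on the paired sites. Then $A_\sigma=m(\ketbra{+}{+}-\ketbra{\sigma}{\sigma})$, and a probe evolves into
\begin{equation}
\ket{\phi_\sigma}=\ket{\psi}+\gamma^*\braket{+}{\psi}\ket{+}+\gamma\braket{\sigma}{\psi}\ket{\sigma},\qquad\gamma=e^{imt}-1 .
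\label{eq:phi}
\end{equation}

{\it One walker.} Let $\sigma^k$ be $\sigma$ with its $k$th sign reversed. Put $\psi_k=\braket{f_k}{\psi}$ and $\ket{w_k}=\ket{\sigma}-\sigma_k\ket{f_k}/\sqrt m$. Then
\[
\ket{d_k}:=\ket{\phi_{\sigma^k}}-\ket{\phi_\sigma}=-\frac{2\gamma\sigma_k}{\sqrt m}\big(\psi_k\ket{w_k}+\braket{w_k}{\psi}\ket{f_k}\big).
\]
Since $|\gamma|\le2$, $\braket{w_k}{f_k}=0$ and $\E_\sigma|\braket{w_k}{\psi}|^2\le1/m$,
\begin{equation}
\|d_k\|^2\le\frac{16}m,\qquad\E_\sigma\sum_k\|d_k\|^2\le\frac{32}m,\qquad
|\braket{x}{d_k}|\le\frac{\sqrt2\,|\gamma\psi_k|}{m}\ \text{ for $x$ outside pair $k$}.
\label{eq:d}
\end{equation}
Call a site $x$ \emph{$k$-revealing} if $|\braket{x}{\phi_\sigma}|<2|\braket{x}{d_k}|$. The isolated site is never revealing. Given $\sigma$, let $r_k$ be the probability of a $k$-revealing outcome, so that $r_k\le4\|d_k\|^2$. Let $r_{kl}$ be the probability of an outcome that is both $k$- and $l$-revealing. We claim that
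\begin{equation}
\E_\sigma\sum_{k\ne l}r_{kl}\le C/\sqrt m .
\label{eq:pairs}
\end{equation}
To see this, label the pairs so that $|\psi_1|\ge|\psi_2|\ge\dots$, whence $|\psi_l|^2\le1/l$, and take $k<l$. A $k$-revealing site in pair $l$ has probability at most $32|\psi_k|^2/m^2$. Summed over $k<l$, these sites contribute at most $64/m$.

Now let $x$ lie in a pair $p\ne l$ and be $l$-revealing. This requires $\gamma\psi_l\ne0$, and $x$ has probability at most $32/(m^2l)$. By Eqs.~\eqref{eq:phi} and \eqref{eq:d}, once $\sigma_p$ is given, the sum $\sum_{q\ne p}\sigma_q\psi_q$ must lie in a fixed disc of radius $4|\psi_l|$. At least $l-1$ of its terms have modulus at least $|\psi_l|$. The Littlewood--Offord--Erd\H{o}s theorem \cite{erdos45} states that a sum of $r$ real numbers of modulus at least 1, with random signs, falls in a given unit interval with probability $O(r^{-1/2})$. Applied to the real or to the imaginary parts, it bounds the probability of our event by $C/\sqrt l$. These sites therefore contribute at most $C/(ml^{3/2})$ to $\E_\sigma r_{kl}$. Summing over $k<l\le m$ proves Eq.~\eqref{eq:pairs}.

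Next, let $p_x$ and $p_x'$ be the detection probabilities under $\sigma$ and $\sigma^k$, and let $\delta_x=|\braket{x}{d_k}|$. If $x$ is $k$-revealing, then $p_x'\le9\delta_x^2$. Otherwise, either $p_x=p_x'=0$, or $\sqrt{p_x'}\ge\sqrt{p_x}/2>0$ and $(p_x-p_x')^2/p_x'\le9\delta_x^2$. Summing $p^2/p'=(p-p')^2/p'+2p-p'$ over the sites of this last kind gives
\begin{equation}
\sum_{x\text{ not $k$-revealing},\ p_x>0}\frac{p_x^2}{p_x'}\le1+9\|d_k\|^2 .
\label{eq:chi}
\end{equation}

{\it Many walkers.} Take $N\le10^{-6}m^2\ln m$ walkers, with $m$ large. Let $h_k$ be the sum of $\|d_k\|^2$ over the walkers, and call $k$ \emph{quiet} if $h_k\le(\ln m)/200$. This property depends only on $\sigma$. By Eq.~\eqref{eq:d} and Markov's inequality, $\sum_kh_k\le(m\ln m)/400$ with probability at least $0.9$. In that case at least $m/2$ indices are quiet.

Let $\mathcal F_k$ be the event that no walker has a $k$-revealing outcome, and let $\nu$ count the quiet $k$ for which it occurs. Since $r_k\le1/2$, a quiet $k$ has $\Pr(\mathcal F_k|\sigma)\ge e^{-8h_k}\ge m^{-0.04}$. For $k\ne l$, $\Pr(\mathcal F_k\cap\mathcal F_l|\sigma)$ is a product over the walkers of factors $1-r_k-r_l+r_{kl}$. Each factor exceeds $(1-r_k)(1-r_l)$ by at most $r_{kl}$. The conditional covariance of the two events is thus at most the sum of $r_{kl}$ over the walkers. Equation~\eqref{eq:pairs} gives
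\[
\E_\sigma\mathrm{Var}(\nu|\sigma)\le m+CN/\sqrt m=O(m^{3/2}\ln m).
\]
By Chebyshev's inequality, $\nu\ge m^{0.96}/2-m^{0.9}$ with probability at least $0.9-o(1)$.

Let $\Lambda_k$ be the likelihood of the data under $\sigma^k$ divided by that under $\sigma$. For quiet $k$, Eq.~\eqref{eq:chi} gives $\E[\Lambda_k^{-1}\mathbf 1_{\mathcal F_k}|\sigma]\le e^{9h_k}\le m^{0.045}$. The expected number of quiet $k$ for which $\mathcal F_k$ occurs and $\Lambda_k<m^{-1/2}$ is therefore at most $m^{0.545}$. Hence, with probability at least $0.9-o(1)$, there are $m^{0.9}$ or more indices with $\Lambda_k\ge m^{-1/2}$.

The networks $A_\sigma,A_{\sigma^1},\dots,A_{\sigma^m}$ are distinct and have equal prior probabilities. On the event just described, the true network thus has posterior probability at most $1/\sum_k\Lambda_k\le m^{-0.4}$. Any decoder therefore succeeds with probability at most $0.1+m^{-0.4}+o(1)<2/3$. $\square$

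\subsection{Total evolution time}

We prove Theorem 2(b) by the dimension counting of Ref.~\cite{farhi99}, which is also used in Ref.~\cite{he26}. A general protocol of total time $T$ evolves a fixed state of the walker and an ancilla under $H_c(t)+A\otimes P$ for $0\le t\le T$, and then measures a POVM $\{O_A\}$. The known control $H_c$ is arbitrary and may include instantaneous gates, while the ancilla projector $P$ switches the walk on and off. Further walkers and intermediate outcomes are stored in the ancilla.

Draw $A$ uniformly and put $V=A-\E A$. Its entries above the diagonal are independent and equal to $\pm1/2$, so $\|V\|\le2\sqrt n$ with probability $1-o(1)$ \cite{furedi81}. Expand the final state in a Dyson series in $V\otimes P$. The term of order $k$ is a polynomial of degree at most $k$ in the $n_c$ signs, and has norm at most $(T\|V\|)^k/k!$.

Let $q=\lfloor n_c/4\rfloor$ and suppose $T\le q/(12\sqrt n)$. When $\|V\|\le2\sqrt n$, truncating the series at order $q$ changes the state by at most $\sum_{k>q}(e/6)^k=o(1)$. All truncated states lie in one subspace, whose projector $\Pi$ satisfies
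\[
\Tr\Pi\le\sum_{k\le q}\binom{n_c}{k}\le2^{n_c}e^{-n_c/8}.
\]
The average success probability is then at most $2^{-n_c}\sum_A\Tr(\Pi O_A)+o(1)\le e^{-n_c/8}+o(1)$, which tends to zero. Hence $T>q/(12\sqrt n)=\Omega(n^{3/2})$ is necessary. $\square$

\subsection{Few settings and fixed probes}

{\it Proof of Theorem 3(a).} Given the settings, the detection counts are a sufficient statistic. They take at most $(N_r+1)^{n_s(n-1)}$ values. A uniformly random network is therefore identified with probability at most $(N_r+1)^{n_s(n-1)}2^{-n(n-1)/2}$. Requiring this to be at least $2/3$ gives the claim. $\square$

{\it Proof of Theorem 3(b).} Fix the probe $\ket{\psi}$ and two disjoint sets of $m=\lfloor n/2\rfloor$ sites. The first set has at least $2^m/(m+1)$ subsets of size $\lfloor m/2\rfloor$. The sums of $\braket{x}{\psi}$ over these subsets lie in a disc of radius $\sqrt m$, so two of them differ by $O(m2^{-m/2})$. The difference of the two indicator vectors is a nonzero $u\in\{0,\pm1\}^n$ with $\sum_xu_x=0$ and $|u^T\psi|=O(n2^{-n/4})$. The second set gives a vector $v$ with the same properties.

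Let $\sigma_\pm=u\pm v$, and let $\chi$ be the indicator vector of their common support. The matrices $A_\pm=(\chi\chi^T-\sigma_\pm\sigma_\pm^T)/2$ describe two different balanced complete bipartite graphs on this support. As in Eq.~\eqref{eq:phi}, their evolved states differ only through the terms proportional to $\sigma_\pm^T\psi$, and hence by $O(n2^{-n/4})$ at all times. The two outcome distributions of $N$ walkers are then within $O(Nn2^{-n/4})$ in total variation, even if the times are chosen adaptively. Identifying both networks requires a distance of at least $1/3$, so $N=\Omega(2^{n/4}/n)$. $\square$

\end{document}
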